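\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fail}{\operatorname{Fail}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\wt}{\widetilde}

\newtheorem*{Theorem}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
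\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{theorem}

\begin{document}
\title[Complete independence of total reflexivity conditions]
{Complete independence of the total reflexivity \\ conditions over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Total reflexivity of a module is defined by a family of vanishing
conditions $(\TR_i)$, one for each nonzero integer $i$. We construct a
commutative Noetherian domain over which every set of nonzero integers
is the set of conditions that fail for some finite module. Over a local
domain we realize every finite set. We also construct a commutative
Artinian local ring $R$ and a non-reflexive $R$-module $M$ with
$\Ext^i_R(M,R)=0=\Ext^i_R(M^*,R)$ for all $i>0$.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, rings are commutative and Noetherian unless stated
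otherwise, and $(-)^*$ stands for $\Hom_R(-,R)$. Following Auslander and
Bridger \cite{ABr}, a finite $R$-module $M$ is \emph{totally reflexive}
when the following hold:
\begin{enumerate}[\quad (i)]
\item the natural map $M\to M^{**}$ is bijective;
\item $\Ext^i_R(M,R)=0$ for all $i>0$;
\item $\Ext^i_R(M^*,R)=0$ for all $i>0$.
\end{enumerate}
Let $\Tr M$ be the transpose of $M$, and set
\[
\T^i(M)=\begin{cases}\Ext^i_R(M,R)&\text{for }i>0,\\
\Ext^{-i}_R(\Tr M,R)&\text{for }i<0.\end{cases}
\]
As in \cite{JS2}, the condition $\T^i(M)=0$ is called $(\TR_i)$. The
modules $\T^{-1}(M)$ and $\T^{-2}(M)$ are the kernel and the cokernel of
$M\to M^{**}$. Thus (i), (ii), and (iii) amount to $(\TR_i)$ for
$i\in\{-1,-2\}$, for $i>0$, and for $i<-2$, respectively. We call
\[
\Fail(M)=\{i\in\ZZ\smallsetminus\{0\}\mid \T^i(M)\ne0\}
\]
the \emph{failure set} of $M$.

Avramov and Martsinkovsky \cite{AM} asked whether the conditions
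defining total reflexivity are independent. Jorgensen and \c Sega
\cite[Theorem 1.7]{JS2} found an Artinian local ring over which all the
half-lines $[s,\infty)$ and $(-\infty,-s]$, with $s\ge1$, are failure
sets. They asked whether, over an Artinian ring, a finite failure set
has to be empty. Ringel and Zhang \cite{RZ1} showed that (ii) and (iii)
do not imply (i) over a certain noncommutative algebra, and recorded the
commutative case as an open problem \cite[1.7]{RZ1}. Over noncommutative
algebras, the failure set $\{-1\}$ arises from the counterexample to the
strong Nakayama conjecture announced in \cite{O}. That argument has no
commutative analogue, since nonzero finite modules have finite grade.

In this paper we show that over commutative rings there are no
implications at all among the conditions $(\TR_i)$. Call a set
$A\subseteq\ZZ\smallsetminus\{0\}$ \emph{eventually constant} if its
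characteristic function is constant for $i\gg0$ and constant for
$i\ll0$; finite sets and half-lines are examples. An element $i\in A$ is
\emph{isolated} if neither $i-1$ nor $i+1$ is in $A$. The following
combines Theorems \ref{main} and \ref{domain}.

\begin{Theorem}
Let $k$ be a field that is not algebraic over a finite field.
\begin{enumerate}[\quad\rm(1)]
\item Every subset of $\ZZ\smallsetminus\{0\}$ is the failure set of a
finite module over some Noetherian $k$-algebra. When
$|k|\ge2^{\aleph_0}$, one algebra serves for all subsets.
\item There is a local $k$-algebra over which every eventually constant
set is a failure set.
\item There is a standard graded Artinian $k$-algebra, with Hilbert
series $1+6u+5u^2$, over which every eventually constant set without
isolated elements is a failure set.
\end{enumerate}
The rings in {\rm(1)} and {\rm(2)} are Cohen-Macaulay and essentially of
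finite type over $k$. They can be chosen to have dimension one, or to be
domains of dimension two.
\end{Theorem}

By (2), no single condition $(\TR_i)$ follows from all the others, even
over a local domain. Part (3), applied to $\{-2,-1\}$, solves the
problem of Ringel and Zhang and gives a negative answer to the question
of Jorgensen and \c Sega. The domains settle a further question. Kimura,
Lyle, Otake, and Takahashi \cite{KLOT} constructed a local domain over
which (ii) does not imply total reflexivity, and Lyle
\cite[Remark 2.5]{L} notes that no \emph{excellent} generically
Gorenstein ring was known to carry an acyclic complex of finite free
modules with non-acyclic dual. Our domains are excellent and carry such
complexes.

In Section 3 we prove that the theorem is sharp in two respects. The
rings in (1) cannot in general be local. Also, over a local ring with
$\m^3=0$, a finite failure set has no isolated elements, so (3)
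determines exactly which finite sets occur over such rings. We do not
know whether a failure set with one element can occur over an Artinian
ring.

The construction starts from the matrices of Gasharov and Peeva
\cite{GP} used in \cite{JS2}, and from the idea in \cite{JS1} of testing
them against a module that detects one value of their parameter. We
choose a test module that detects a matrix but not its transpose, let it
vary over an affine line, and adjoin it to the ring. Each degree then
corresponds to a point of the line, and localization selects the degrees
in which homology survives.

\section{Independence}

For a complex $C$ of finite free modules, with differentials
$d_i\colon C_i\to C_{i-1}$, we write $H^i(C^*)$ for the homology of the
dual complex at $C_i^*$. Since $\Tr\Tr M$ and $M$ agree up to projective
summands, one has
\[
\Fail(\Tr M)=-\Fail(M)\qquad\text{and}\qquad
\Fail(M\oplus M')=\Fail(M)\cup\Fail(M').
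\]
All our modules come from complexes, by way of the next lemma.

\begin{lemma}\label{dictionary}
Let $C$ be a complex of finite free $R$-modules with $H_i(C)=0$ for
$i\ge1$ and $H^i(C^*)=0$ for $i\le0$. For $M=\Coker d_1$ one has
\[
\T^i(M)\cong H^i(C^*)\ \text{ for }i>0
\qquad\text{and}\qquad
\T^i(M)\cong H_{i+1}(C)\ \text{ for }i<0.
\]
\end{lemma}

\begin{proof}
The complex $\cdots\to C_1\to C_0$ is a free resolution of $M$. The
complex $\cdots\to C_{-1}^*\to C_0^*\to C_1^*$ is a free resolution of
$\Tr M$, with $C_{1-j}^*$ in degree $j$. Dualize both.
\end{proof}

For the rest of Sections 1 and 2, $k$ is a field that is not algebraic
over a finite field, and $\alpha\in k^\times$ has infinite order. The
letter $\OO$ denotes a localization of the polynomial ring $k[t]$ that
is not a field.

\begin{chunk}\label{ringS}
Set $\bar B=k[v,z]/(v^2,z^2)$ and
\[
S=\bar B[x,y]\big/\big(x^2,\ xy,\ y^2,\ (\alpha v+z)x,\ (v+z)y\big).
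\]
This is the trivial extension of $\bar B$ by
$\bar B/(\alpha v+z)\oplus\bar B/(v+z)$, and it has $k$-basis
$1,v,x,y,z,vx,vy,vz$. For $\lambda\in k^\times$ put
\[
D(\lambda)=\begin{pmatrix}v&\lambda x\\ y&z\end{pmatrix}.
\]
The relations of $S$ give $D(\lambda)D(\alpha\lambda)=0$. Each
$\mu\in k^\times$ thus defines a complex $F(\mu)$ with $F(\mu)_i=S^2$
and $d_{i+1}=D(\mu\alpha^i)$ for all $i\in\ZZ$.
\end{chunk}

\begin{lemma}\label{acyclic}
The complexes $F(\mu)$ and $F(\mu)^*$ are acyclic.
\end{lemma}

\begin{proof}
Let $F$ be either complex, and set $J=(x,y)$. As $J^2=0$, all the
differentials of $F\otimes_SJ$ and of $F\otimes_SS/J$ are given by
$\diag(v,z)$. The $\bar B$-modules $\bar B$ and $\bar B/(av+bz)$, with
$a,b\in k^\times$, are free over $k[v]/(v^2)$ and over $k[z]/(z^2)$.
Hence $F\otimes_SJ$ and $F\otimes_SS/J$ are acyclic, and so is $F$.
\end{proof}

\begin{chunk}\label{moduleN}
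Let $N=U\oplus U'$, where $U$ and $U'$ are copies of $\OO^2$. We let
$v,x,y,z$ annihilate $U'$ and map $U$ to $U'$ through the matrices
\[
\mathsf V=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\mathsf X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\mathsf Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\mathsf Z=\begin{pmatrix}t&1\\-1&0\end{pmatrix}.
\]
The composite of any two of these operators on $N$ is zero. Therefore
$N$ is a module over $S\otimes_k\OO$, and it is generated by $U$.
\end{chunk}

\begin{lemma}\label{test}
As a complex of $\OO$-modules, $F(\mu)\otimes_SN$ is the direct sum of a
contractible complex and of the complexes
\[
0\to\OO\xrightarrow{\ 1-\mu\alpha^it\ }\OO\to0
\qquad\text{in degrees $i+1$ and $i$,}
\]
for $i\in\ZZ$. The complex $F(\mu)^*\otimes_SN$ is acyclic.
\end{lemma}

\begin{proof}
Each of the two complexes is a direct sum of two-term complexes
$U^2\to(U')^2$, one for each differential. The maps induced by
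$D(\lambda)$ and by its transpose have block matrices
\[
\begin{pmatrix}\mathsf V&\lambda\mathsf X\\ \mathsf Y&\mathsf Z\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\mathsf V&\mathsf Y\\ \lambda\mathsf X&\mathsf Z\end{pmatrix}.
\]
Row and column operations split off the identity block $\mathsf V$, and
leave
\[
\mathsf Z-\lambda\mathsf{YX}=\begin{pmatrix}t&1\\-1&-\lambda\end{pmatrix}
\qquad\text{and}\qquad
\mathsf Z-\lambda\mathsf{XY}=\begin{pmatrix}t-\lambda&1\\-1&0\end{pmatrix}.
\]
The first matrix is equivalent to $\diag(1,1-\lambda t)$. The second has
determinant $1$.
\end{proof}

\begin{chunk}\label{ringR}
Let $R$ be the trivial extension $(S\otimes_k\OO)\ltimes N$, and set
$C(\mu)=F(\mu)\otimes_SR$. The $\OO$-algebra $R$ is free of rank $12$,
so it has dimension one. It has the following properties.
\begin{enumerate}[\quad(a)]
\item $R$ is Cohen-Macaulay and essentially of finite type over $k$, and
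it is local when $\OO$ is local.
\item For each $\mu\in k^\times$, the complex $C(\mu)$ consists of
finite free $R$-modules, its dual $C(\mu)^*$ is acyclic, and there are
isomorphisms of $\OO$-modules
\[
H_i(C(\mu))\cong\OO/(1-\mu\alpha^it)\qquad\text{for all }i\in\ZZ.
\]
\end{enumerate}
Indeed, (a) holds because $R$ is finite free over $\OO$ and has a
nilpotent ideal with quotient $\OO$. As an $S$-module, $R$ is the direct
sum of a free module and $N$. Since $C(\mu)^*=F(\mu)^*\otimes_SR$,
Lemmas \ref{acyclic} and \ref{test} give (b).
\end{chunk}

We can now prove the main result. Parts (1) and (2) use only the
properties (a) and (b) of $R$.

\begin{theorem}\label{main}
Let $R$ be the ring associated with $\OO$ in \ref{ringR}.
\begin{enumerate}[\quad\rm(1)]
\item For every $A\subseteq\ZZ\smallsetminus\{0\}$ one can choose $\OO$
so that $A$ is the failure set of a finite $R$-module. When
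$|k|\ge2^{\aleph_0}$, one choice of $\OO$ works for all $A$.
\item If $\OO=k[t]_{(t-1)}$, then $R$ is local, and every eventually
constant set is the failure set of a finite $R$-module.
\item With $\OO$ as in {\rm(2)}, the ring $\bar R=R/(t-1)R$ is standard
graded with Hilbert series $1+6u+5u^2$. Every eventually constant set
without isolated elements is the failure set of a finite
$\bar R$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal A$ be a family of sets of negative integers, of
cardinality at most that of $k^\times/\langle\alpha\rangle$. Choose
elements $\mu_X\in k^\times$, for $X\in\mathcal A$, in distinct cosets
of $\langle\alpha\rangle$, and put
\[
E=\{\mu_X\alpha^{i+1}\mid X\in\mathcal A,\ i\in X\}.
\]
Let $\OO$ be obtained from $k[t]$ by inverting $1-\lambda t$ for all
$\lambda\in k^\times\smallsetminus E$. Then $\OO/(1-\lambda t)$ is $k$
for $\lambda\in E$, and is zero for all other $\lambda\in k^\times$. As
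$\alpha$ has infinite order, (b) shows that $H_{i+1}(C(\mu_X))\ne0$ if
and only if $i\in X$. Lemma \ref{dictionary} applies to $C(\mu_X)$ and
yields a module $M_X$ with $\Fail(M_X)=X$.

Write $A=X\cup(-Y)$, where $X$ and $Y$ consist of negative integers. If
both are in $\mathcal A$, then $M_X\oplus\Tr M_Y$ has failure set $A$.
The multiplicative group of an infinite field is not cyclic, so we can
always take $\mathcal A=\{X,Y\}$. If $|k|\ge2^{\aleph_0}$, then
$|k^\times/\langle\alpha\rangle|=|k|$, and $\mathcal A$ can be the
family of all sets of negative integers.

(2) Here $1-\lambda t$ is a unit unless $\lambda=1$. The complex
$C=C(1)$ thus has acyclic dual, and its only nonzero homology module is
$H_0(C)$. This module has length one over $\OO$, so it is the residue
field $k$ of $R$. Applying Lemma \ref{dictionary} to the shifts of $C$,
we obtain the failure sets $\{-n\}$ for all $n\ge1$.

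Let $P$ be a resolution of $k$ by finite free $R$-modules. The
subcomplex
\[
\cdots\to C_2\to C_1\to\Ker d_0\to0
\]
of $C$ is a resolution of $k$, so there is a quasi-isomorphism $P\to C$.
Its mapping cone $G$ is an acyclic complex of finite free modules. As
$C^*$ is acyclic, we have
\begin{equation}\label{cone}
H^i(G^*)\cong\Ext^{i-1}_R(k,R)\qquad\text{for all }i\in\ZZ.
\end{equation}
The ring $R$ is not Gorenstein, because $C^*$ is acyclic and $C^{**}$ is
not. For such a ring $\Ext^j_R(k,R)\ne0$ holds precisely when
$j\ge\operatorname{depth}R$; see \cite[Theorem 1.1]{FFGR}. Lemma
\ref{dictionary}, applied to the shifts of $G$, now gives the failure
sets $[s,\infty)$ for all $s\ge1$.

Transposes yield $\{n\}$ and $(-\infty,-s]$. Every eventually constant
set is a finite union of sets of these four types, and so is realized by
a direct sum.

(3) We have $\bar R=S\ltimes N/(t-1)N$. Place $v,x,y,z$ and the image of
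$U$ in degree $1$, and the image of $U'=vU$ in degree $2$. This is a
standard grading with the stated Hilbert series.

The element $t-1$ is regular on $R$, and it annihilates $H(C)$ and, by
\eqref{cone}, $H(G^*)$. Let bars denote reduction modulo $t-1$. The long
exact sequences in homology show that $\bar C^*$ and $\bar G$ are
acyclic, that $H_i(\bar C)$ is $k$ for $i=0,1$ and is zero otherwise,
and that there are exact sequences
\[
0\to H^i(G^*)\to H^i(\bar G^*)\to H^{i+1}(G^*)\to0.
\]
By Lemma \ref{dictionary}, shifts of $\bar C$ and $\bar G$ give the
failure sets $\{-n-1,-n\}$ and $[s,\infty)$ for all $n,s\ge1$. An
eventually constant set without isolated elements is a finite union of
such sets and their negatives.
\end{proof}

\begin{example}
Let $\OO=k[t]_{(t-1)}$, and let $p,q$ be the standard basis of $U$. Then
$R$ is the quotient of $\OO[v,x,y,z,p,q]$ by the sixteen quadrics
\begin{gather*}
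v^2,\ z^2,\ x^2,\ xy,\ y^2,\ (\alpha v+z)x,\ (v+z)y,\ p^2,\ pq,\ q^2,\\
xp,\ yq,\ xq-vp,\ yp-vq,\ zp-tvp+vq,\ zq-vp.
\end{gather*}
For $n\ge0$, the $R$-module $M_n=\Coker D(\alpha^n)$ has
$\T^{-n-1}(M_n)\cong k$ and satisfies $(\TR_i)$ for all $i\ne-n-1$. In
particular, $M_0$ and $M_1$ satisfy (ii) and (iii), and there are exact
sequences
\[
0\to k\to M_0\to M_0^{**}\to0
\qquad\text{and}\qquad
0\to M_1\to M_1^{**}\to k\to0.
\]
Setting $t=1$ gives the Artinian ring $\bar R$, of length $12$. Over it,
$M=\Coker D(\alpha)$ satisfies (ii) and (iii), while the kernel and the
cokernel of $M\to M^{**}$ are both $k$.
\end{example}

\section{Independence over domains}

The rings of Section 1 are not reduced. In this section we replace them
by domains, at the cost of one more dimension.

\begin{theorem}\label{domain}
For each $\OO$ there is an $\OO$-algebra $R$ that is a domain of
dimension two and has the properties {\rm(a)} and {\rm(b)} of
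\ref{ringR}, for suitable complexes $C(\mu)$. Consequently, parts
{\rm(1)} and {\rm(2)} of Theorem \ref{main} hold for these domains.
\end{theorem}

The proof is given at the end of the section. We first describe a
substitute for trivial extensions.

\begin{lemma}\label{multiply}
Let $T$ be a domain essentially of finite type over $k$, and let
$s\in T$ be a nonzero nonunit. Let $W$ be a submodule of $T^n$ that
contains $s^cT^n$ for some $c\ge0$. The $T$-module $T\oplus W$ has a
structure of $T$-algebra, with identity $(1,0)$, for which it is a
domain and $W\cdot W\subseteq s^3(T\oplus W)$. This domain is local if
$T$ is local.
\end{lemma}

\begin{proof}
Since $T$ is not a field, its fraction field $K$ has a nontrivial
discrete valuation. Adjoin to $K$ an $(n+1)$st root of a uniformizer.
By Eisenstein's criterion the extension has degree $n+1$. Multiplying
the root by a suitable nonzero element of $T$, we get a generator
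$\theta$ of this extension with $\theta^{n+1}\in T$. Thus
$T[\theta]=T\oplus T\theta\oplus\dots\oplus T\theta^n$ is a domain, which
we identify with $T\oplus T^n$. The submodule $W'=s^{c+3}W$ is
isomorphic to $W$, and
\[
W'\cdot W'\subseteq s^{2c+6}(T\oplus T^n)\subseteq s^3(T\oplus W').
\]
So $T\oplus W'$ is a subring with the required property. It is finite
over $T$, and its reduction modulo $s$ is a trivial extension of $T/sT$.
Hence it is local if $T$ is.
\end{proof}

We will use the following consequence of Nakayama's lemma twice. Let $s$
be a regular element in the maximal ideal of a local ring, and let $F$
be a complex of finite free modules. If $F/sF$ is acyclic, then so is
$F$.

\begin{chunk}\label{curve}
Let $B$ be the localization at $(s,v,z)$ of
\[
k[s,v,z]/(v^2-s^3,\ z^2-s^2v).
\]
The displayed ring is free over $k[s]$ with basis $1,v,z,vz$. The
substitution $(s,v,z)\mapsto(\tau^4,\tau^6,\tau^7)$ embeds it in
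$k[\tau]$, because $0,6,7,13$ are distinct modulo $4$. Thus $B$ is a
one-dimensional local domain with $B/sB=\bar B$. The matrices
\[
\Phi=\begin{pmatrix}v&-s\\ s^2&-v\end{pmatrix}
\qquad\text{and}\qquad
\Psi=\begin{pmatrix}z&-s\\ sv&-z\end{pmatrix}
\]
satisfy $\Phi^2=0=\Psi^2$ over $B$.

Let $W$ be the $B$-module generated by the entries of two $2\times2$
matrices $\mathbf x=(x_{ab})$ and $\mathbf y=(y_{ab})$, subject to the
relations
\begin{equation}\label{relations}
\alpha\Phi\mathbf x+\mathbf x\Psi=0
\qquad\text{and}\qquad
\mathbf y\Phi+\Psi\mathbf y=0.
\end{equation}
With $\epsilon_1=1$ and $\epsilon_2=-1$, these relations reduce modulo
$s$ to
\begin{equation}\label{reduced}
(\epsilon_a\alpha v+\epsilon_bz)x_{ab}=0
\qquad\text{and}\qquad
(\epsilon_bv+\epsilon_az)y_{ab}=0.
\end{equation}

We claim that $W$ is torsion-free. Let $L_\pm$ be the transposes of the
$4\times4$ matrices that represent the maps
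$\xi\mapsto\alpha\Phi\xi\pm\xi\Psi$ on $2\times2$ matrices. The summand
of $W$ generated by the $x_{ab}$ is $\Coker L_+$. From
$\Phi^2=0=\Psi^2$ we get $L_+L_-=0=L_-L_+$. Modulo $s$, the matrices
$L_\pm$ are diagonal with entries $\epsilon_a\alpha v\pm\epsilon_bz$,
and in $\bar B$ each of these two elements generates the annihilator of
the other. The periodic complex defined by $L_+$ and $L_-$ is therefore
acyclic, so $\Coker L_+$ embeds in $B^4$. The maps
$\xi\mapsto\xi\Phi\pm\Psi\xi$ handle the other summand in the same way.

As $\dim B=1$, the module $W$ embeds in a free module with cokernel
annihilated by a power of $s$. Lemma \ref{multiply} makes
$\wt S=B\oplus W$ a one-dimensional local domain with
$W\cdot W\subseteq s^3\wt S$. In particular,
$\wt S/s\wt S=\bar B\ltimes W/sW$. By \eqref{reduced}, there is a
surjective homomorphism $\wt S\to S$ that sends $x_{11}$ to $x$, sends
$y_{11}$ to $y$, and sends $s$ and the other $x_{ab}$ and $y_{ab}$ to
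zero.
\end{chunk}

\begin{lemma}\label{lift}
For each $\mu\in k^\times$ there is a complex $\wt F(\mu)$ of finite
free $\wt S$-modules such that $\wt F(\mu)$ and $\wt F(\mu)^*$ are
acyclic and
\[
\wt F(\mu)\otimes_{\wt S}S\cong F(\mu)\oplus F',
\]
where $F'$ has $S^2$ in each degree and all differentials equal to
$\diag(-v,-z)$.
\end{lemma}

\begin{proof}
Let $e=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and
consider the $4\times4$ matrices
\[
\Theta=\begin{pmatrix}\Phi&0\\0&\Psi\end{pmatrix},\qquad
h=-\begin{pmatrix}e&0\\0&e\end{pmatrix},\qquad
\Xi_\lambda=\begin{pmatrix}0&\lambda\mathbf x\\ \mathbf y&0\end{pmatrix}.
\]
Direct computation and \eqref{relations} give
\[
\Theta^2=0,\qquad \Theta h+h\Theta=sI,\qquad
\Xi_\lambda\Theta+\Theta\,\Xi_{\alpha\lambda}=0.
\]
Over the fraction field of $\wt S$, put
$\eta_\lambda=-s^{-1}h\,\Xi_\lambda$ and $g_\lambda=I+\eta_\lambda$.
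Then
\begin{equation}\label{gauge}
g_\lambda\Theta-\Theta g_{\alpha\lambda}
=s^{-1}(h\Theta+\Theta h)\,\Xi_{\alpha\lambda}=\Xi_{\alpha\lambda}.
\end{equation}
Since $W\cdot W\subseteq s^3\wt S$, the entries of $\eta_\lambda^2$ and
of $\Xi_\lambda\eta_\lambda$ lie in $s\wt S$. Hence $I-\eta_\lambda^2$
is invertible over $\wt S$, and $g_\lambda$ has inverse
$(I-\eta_\lambda)(I-\eta_\lambda^2)^{-1}$ over the fraction field.
Define $\wt D(\lambda)=g_{\lambda/\alpha}\,\Theta\,g_\lambda^{-1}$. From
$\Theta^2=0$ we get $\wt D(\lambda)\wt D(\alpha\lambda)=0$, and
\eqref{gauge} yields
\[
\wt D(\lambda)=\Theta+\Xi_\lambda g_\lambda^{-1}
=\Theta+(\Xi_\lambda-\Xi_\lambda\eta_\lambda)(I-\eta_\lambda^2)^{-1}.
\]
Thus $\wt D(\lambda)$ has entries in $\wt S$, and it is congruent to
$\Theta+\Xi_\lambda$ modulo $s$.

Let $\wt F(\mu)$ be the complex with $\wt S^4$ in each degree and
$d_{i+1}=\wt D(\mu\alpha^i)$. Over $S$, the matrix $\wt D(\lambda)$
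becomes the direct sum of $D(\lambda)$, in rows and columns $1,3$, and
of $\diag(-v,-z)$, in rows and columns $2,4$. This is the asserted
decomposition.

Modulo $s$ we have $\Theta=\diag(v,-v,z,-z)$, and by \eqref{reduced} the
square-zero ideal $W/sW$ is a direct sum of modules $\bar B/(av+bz)$
with $a,b\in k^\times$. The proof of Lemma \ref{acyclic} shows that
$\wt F(\mu)$ and its dual are acyclic modulo $s$. Hence they are
acyclic.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{domain}}]
The ring $\wt S\otimes_k\OO$ is a localization of $\wt S[t]$, so it is a
domain. Let $T$ be its localization at the set
$1+s(\wt S\otimes_k\OO)$. Then $s$ lies in the Jacobson radical of $T$,
and $T/sT=(\wt S/s\wt S)\otimes_k\OO$ is finite free over $\OO$. It
follows that $T$ is Cohen-Macaulay, that all its maximal ideals have
height two, and that it is local if $\OO$ is.

View the module $N$ of \ref{moduleN} as a $T$-module through
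$\wt S\to S$. It has two generators, so there is an exact sequence
\[
0\to L\to T^2\to N\to0,
\]
and $sT^2\subseteq L$. Lemma \ref{multiply} makes $R=T\oplus L$ a
domain, local if $\OO$ is. Since $N$ is finite free over $\OO$, it has
depth one at every maximal ideal of $T$. Hence $L$ and $R$ are maximal
Cohen-Macaulay $T$-modules. This proves (a), and $\dim R=2$.

Write $\wt F=\wt F(\mu)$. As $T$ is flat over $\wt S$, the complex
$\wt F\otimes_{\wt S}T$ is acyclic. The matrices $\mathsf V$ and
$\mathsf Z$ are invertible, so $F'\otimes_SN$ is acyclic as well. Lemma
\ref{lift} thus gives isomorphisms of $\OO$-modules
\[
H_i(\wt F\otimes_{\wt S}R)\cong H_i(\wt F\otimes_{\wt S}L)
\cong H_{i+1}(\wt F\otimes_{\wt S}N)\cong H_{i+1}(F(\mu)\otimes_SN).
\]
The same argument identifies the homology of $\wt F^*\otimes_{\wt S}R$
with a shift of that of $F(\mu)^*\otimes_SN$. By Lemma \ref{test}, the
complex $C(\mu)$ with $C(\mu)_i=\wt F_{i-1}\otimes_{\wt S}R$ satisfies
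(b).
\end{proof}

\begin{remark}
The same proof applies with $k[t]/(t-1)$ in place of $\OO$, and then
$T=\wt S$. It produces a \emph{one-dimensional} local domain,
essentially of finite type over $k$, and a complex $C(1)$ with acyclic
dual whose homology is $k$ in degrees $0$ and $1$ and zero elsewhere. So
(ii) and (iii) do not imply (i) over this domain.
\end{remark}

\section{Dependence}

We now show that some restrictions in Theorem \ref{main} are necessary.
The first result explains why part (1) requires rings that are not
local.

\begin{proposition}\label{countable}
Only countably many subsets of $\{2^n\mid n\ge0\}$ have the form
$\{i>0\mid\Ext^i_R(M,R)\ne0\}$ for a local ring $R$ and a finite
$R$-module $M$. In particular, some sets are not failure sets over any
local ring.
\end{proposition}

\begin{proof}
After completion we may assume that $R$ is a quotient of a regular local
ring $Q$ of dimension $e\ge1$, with residue field $k$. Choose a DG
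$Q$-algebra resolution $G$ of $R$ with $G_0=Q$, and a DG $G$-module
resolution $X$ of $M$, both consisting of finite free $Q$-modules; see
\cite[Section 2]{Av}. Since $e$th syzygies over $Q$ are free, we can
truncate so that $G$ and $X$ vanish in degrees above $e$.

The normalized bar construction
\[
Y=\bigoplus_{n\ge0}G\otimes_Q\big(\Sigma(G/Q)\big)^{\otimes n}\otimes_QX
\]
is a semifree resolution of $X$ over $G$, and $R\otimes_GY$ is a free
resolution of $M$ over $R$; see \cite{I} or \cite[Section 3.1]{Av}. The
quasi-isomorphism $G\to R$ thus shows that $E=\Hom_G(Y,G)$ has
$H^i(E)\cong\Ext^i_R(M,R)$ for all $i$.

Each $E^i$ is a finite free $Q$-module. Fix bases of $G$ and $X$ over
$Q$. The entries of the differential of $E$ are then given by universal
formulas in finitely many structure constants, namely those of the
differentials of $G$ and $X$, of the product of $G$, and of its action
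on $X$. Consequently, the set
\[
A'=\{i\mid H^i(E\otimes_Qk)\ne0\}
\]
depends only on the ranks of the $G_i$ and $X_i$, on the residues of
these constants, and on the subfield of $k$ that the residues generate.
Up to isomorphism there are countably many finitely generated fields
with a finite list of elements. So $A'$ belongs to a countable family
that does not depend on $R$ or $M$.

Factor out a regular system of parameters of $Q$, one element at a time.
The long exact sequences and Nakayama's lemma show that $H^i(E)\ne0$
implies $i\in A'$, and that $i\in A'$ implies $H^j(E)\ne0$ for some $j$
with $i\le j\le i+e$. Suppose that $A=\{i>0\mid H^i(E)\ne0\}$ consists
of powers of $2$. For $2^n>e$ we then have $2^n\in A$ if and only if
$2^n\in A'$. Thus $A'$ determines $A$ up to a finite set.
\end{proof}

The ring of Theorem \ref{main}(3) has $\m^3=0$. Over such rings,
isolated elements cannot occur in a finite failure set. The first part
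of the proof below, on Betti numbers, is a known argument; compare
\cite{HSV}, \cite{CV}, and \cite[Theorem 1.4]{RZ2}.

\begin{proposition}\label{short}
A finite subset of $\ZZ\smallsetminus\{0\}$ is the failure set of a
finite module over some local ring $(R,\m,k)$ with $\m^3=0$ if and only
if it has no isolated elements.
\end{proposition}

\begin{proof}
Theorem \ref{main}(3) gives one implication. For the other, let
$\Fail(M)$ be finite and nonempty. Then $R$ is not Gorenstein, and we
may assume that $M$ has no nonzero free summand. Let $(F,d)$ be a
minimal free resolution of $M$, and write $\ell$ for length. Set
\[
b_i=\rank F_i>0,\quad \Omega^i=\Ima d_i,\quad L^i=\Ima d_i^*,\quad
e=\ell(\m/\m^2),\quad r=\ell(\m^2).
\]

We have $\Ext^i_R(k,R)\ne0$ for all $i\ge0$, and $\Ext^i_R(M,R)=0$ for
$i\gg0$. So $k$ is not a direct summand of any $\Omega^i$, that is, the
socle of $\Omega^i$ lies in $\m\Omega^i$. For $i\ge2$ this gives
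\[
(\soc R)F_{i-1}\subseteq\m\Omega^i\subseteq\m^2F_{i-1}
\subseteq(\soc R)F_{i-1}.
\]
Hence $r=\ell(\soc R)\ge2$, and $\ell(\Omega^i)=b_i+rb_{i-1}$ for
$i\ge2$. Also, $\ell(\Omega^1)\le b_1+rb_0$. Since
$\ell(\Omega^i)+\ell(\Omega^{i+1})=(1+e+r)b_i$ for $i\ge1$, we obtain
\begin{equation}\label{forward}
b_{i+1}+rb_{i-1}=eb_i\quad\text{for }i\ge2,
\qquad\text{and}\qquad b_2+rb_0\ge eb_1.
\end{equation}

Let $i\ge2$ and $\phi\in F_{i-1}^*\smallsetminus\m F_{i-1}^*$. Then
$\m\,\phi(\Omega^i)=\phi(\m^2F_{i-1})=\m^2\ne0$, so
$\phi d_i\notin\m^2F_i^*$. Thus the image of $L^i$ in
$\m F_i^*/\m^2F_i^*$ has length $b_{i-1}$. For $i\gg0$ we have
$L^i=\Ker d_{i+1}^*\supseteq\m^2F_i^*$, whence
$\ell(L^i)=b_{i-1}+rb_i$. Counting lengths in $F^*$ yields
\[
b_{i-1}+rb_{i+1}=eb_i\qquad\text{for }i\gg0.
\]
As $r\ge2$, comparison with \eqref{forward} gives $b_{i+1}=b_{i-1}$ for
$i\gg0$. Then $eb_i=(r+1)b_{i+1}$ and $eb_{i+1}=(r+1)b_i$, so $e=r+1$
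and $b_i=b_{i+1}$ for $i\gg0$. Descending induction in \eqref{forward}
now shows that $b_0\ge b_1=b_2=\cdots$.

The module $\Tr M=\Coker d_1^*$ also has finite failure set and no
nonzero free summand, and $d_1^*$ is a minimal presentation of it. The
same argument gives $b_1\ge b_0$. Therefore all Betti numbers of $M$ and
of $\Tr M$ equal one number $b$. Note that $\ell(R)=2e$. The second
syzygy of $\Tr M$ has length $b+rb=eb$, so its first syzygy $L^1$ has
length $eb$ too.

For $i\ge1$ set $\delta_i=eb-\ell(L^i)$. The module $L^i$ has $b$
generators and $\m L^i\subseteq\m^2F_i^*$, so $\delta_i\ge0$. Moreover,
$\delta_1=0$, and
\[
\ell\big(\Ext^i_R(M,R)\big)=2eb-\ell(L^i)-\ell(L^{i+1})
=\delta_i+\delta_{i+1}\qquad\text{for }i\ge1.
\]
If $i>0$ is in $\Fail(M)$, then either $\delta_{i+1}>0$ and
$i+1\in\Fail(M)$, or $\delta_i>0$, $i\ge2$, and $i-1\in\Fail(M)$. For
negative $i$, apply this to $\Tr M$.
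\end{proof}

Two questions remain open. By \cite[Proposition 2.1]{JS2}, the elements
of a nonempty finite failure set of a graded module over a standard
graded Artinian ring cannot all have the same parity. By Theorem
\ref{main}(2), there is no such restriction over local rings of
dimension one.

\begin{question}
Can a module over an Artinian local ring fail exactly one of the
conditions $(\TR_i)$?
\end{question}

An example would need $\m^3\ne0$, by Proposition \ref{short}, and could
not be standard graded.

All our examples rely on an element of infinite order in the residue
field. Some hypothesis on $k$ is needed in Theorem \ref{main}(3): Lyle
\cite[Theorem 1.3]{L} proved that (ii) implies total reflexivity when
$\m^3=0$ and the residue field is finite.

\begin{question}
Is there a local ring with finite residue field over which some module
has a finite nonempty failure set contained in the negative integers?
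\end{question}

\end{document}
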